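\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Rep{\mathrm{Rep}_k}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\ind{\mathrm{ind}}
\def\Wh{\mathrm{Wh}}
\def\SC{\mathbf{SC}}
\def\un{\mathrm{un}}
\def\bL{\mathbb{L}}
\def\bM{\mathbb{M}}
\def\bP{\mathbb{P}}
\def\bJ{\mathbf{J}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\fp{\mathfrak{p}_F}
\def\fs{\mathfrak{s}}

\begin{document}
\title{A short proof of the $\ell$-modular block decomposition for $\SL_n(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
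Let $F$ be a non-archimedean local field of residual characteristic $p$, and let $k$ be an algebraically closed field of characteristic $\ell\neq p$. For $p>n$, Cui determined the blocks of the category of smooth $k$-representations of $\SL_n(F)$ and constructed a projective generator of each. We give a short proof of this theorem, including the case of Levi subgroups. It uses type theory only for general linear groups, and for $\SL_n(F)$ it needs only that $p$ does not divide $n$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
\subsubsection{History}
Over $\mathbb{C}$, the blocks of a reductive $p$-adic group are indexed by the inertial classes of supercuspidal pairs \cite{BD}. Over $k$ this remains true for $\GL_n(F)$ and its inner forms, by Vign\'eras \cite{V2} and S\'echerre--Stevens \cite{SS}. Projective generators for these groups were given by Helm \cite{He} and Chinello \cite{Ch}.

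For $\SL_n(F)$, Cui constructed the cuspidal types \cite{C1}, proved the uniqueness of supercuspidal support \cite{C2}, and found that a block can contain several inertial classes \cite{C3}. The blocks were determined in \cite{C4}, when $p$ does not divide the order of the Weyl group. Under the same condition, Dat and Fintzen \cite{DF} have since reduced the study of blocks of tame groups to depth zero. Their factors are blocks over $\overline{\mathbb{Z}}[1/p]$, and in general these split further over $k$.

The proof in \cite{C4} develops covers and the functors $\mathbf K$ of \cite{SS} for $\SL_n$. It matches wild extensions across all intermediate Levi subgroups in order to reach the cuspidal non-supercuspidal representations, and it relies on \cite{C1,C2,C3} and on generic irreducibility. We show that one can do without these ingredients. No result of \cite{C1,C2,C3,C4} is used in our proofs.

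\subsubsection{Decomposition of the category}
Let $G=\prod_j\GL_{N_j}(F)$ be a standard Levi subgroup of $\GL_n(F)$. For a subgroup $K\subset G$ put $K'=K\cap\SL_n(F)$. We assume throughout that
\begin{equation}\tag{$*$}
p\nmid N_j\quad\text{for at least one } j.
\end{equation}
This holds if $p$ does not divide the order $\prod_jN_j!$ of the Weyl group.

We write $i$ for normalised parabolic induction, along the standard parabolic subgroup unless stated otherwise. We write $\pi\le V$ when $\pi$ is an irreducible subquotient of $V$. An irreducible $\pi$ is \textbf{supercuspidal} if it is not a subquotient of a representation induced from an irreducible representation of a proper Levi subgroup. The \textbf{supercuspidal support} of an irreducible representation $\pi'$ of $G'$ consists of the supercuspidal pairs $(L',\tau')$ with $\pi'\le i\tau'$ for some parabolic subgroup. The \textbf{supercuspidal class} $[L',\tau']$ is the class of $(L',\tau')$ under $G'$-conjugation and unramified twist. For a set $\mathcal S$ of classes, $\Rep(G')_{\mathcal S}$ is the category of smooth representations whose irreducible subquotients all have supercuspidal support in $\mathcal S$.

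For $g\in G$, the isomorphism class of a conjugate ${}^gV$ of a representation of $G'$ depends only on $a=\det g$, and we denote it by ${}^aV$. The same applies to Levi subgroups. Thus $F^\times$ acts on the set of supercuspidal classes.

\subsection{Main results}
\subsubsection{Type theory}
Fix a supercuspidal pair $(L',\tau')$. Type theory for $G$ attaches to it a Levi subgroup $M=L_{\max}\supset L$, two wild pairs $(J_L,\kappa_L)$ in $L$ and $(J,\kappa)$ in $M$, and two products of multiplicative groups of fields $E_M^\times\subset E_L^\times\subset L$ (Section \ref{sec3}). The groups $J_L'$ and $J'$ have finite reductive quotients $\bL'$ and $\bM'$, and $\bL'$ is a Levi subgroup of $\bM'$. Write $\kappa_L'$ and $\kappa'$ for the restrictions of $\kappa_L$ and $\kappa$. For each supercuspidal representation $\sigma_1'$ of $\bL'$, the type $\kappa_L'\otimes\sigma_1'$ determines a supercuspidal class $\fs(\sigma_1')$, and $[L',\tau']=\fs(\sigma')$ for some $\sigma'$.

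\subsubsection{The blocks}
Let $\cB$ be the $\ell$-parablock of $\bM'$ containing $i\sigma'$, and let $\SC(\cB)$ be the set of its supercuspidal supports (Definition \ref{defpara}). Following \cite{C4}, put
$$[\tau',\sim]=\{\fs(\sigma_1'):(\bL',\sigma_1')\in\SC(\cB)\}.$$
We also put
$$\Delta=\det J,\qquad\Gamma=\{a\in\Delta:{}^a\cB=\cB\},\qquad H=\det(E_L^\times)\,\Gamma,\qquad H_0=\det(E_M^\times)\,\Gamma.$$
The subgroups $H_0\subset H$ contain $F^{\times N_j}$ for every $j$, so they have finite index in $F^\times$.

\begin{thm}[Theorem \ref{main}]
The category $\Rep(G')_{[\tau',\sim]}$ is the block containing $\Rep(G')_{[L',\tau']}$. Its conjugates under $G$ are indexed by $F^\times/H$.
\end{thm}

\subsubsection{Projective generators}
Let $\cP(\cB)$ be a finite-dimensional projective generator of $\cB$. For a representation $V$ of $\bM'$ put
$$\Phi(V)=i_{M'}^{G'}\,\ind_{J'}^{M'}(\kappa'\otimes V).$$

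\begin{thm}[Theorem \ref{main}]
If $R\subset H$ is a finite set meeting every coset of $H_0$ in $H$, then $\bigoplus_{a\in R}{}^a\Phi(\cP(\cB))$ is a projective generator of $\Rep(G')_{[\tau',\sim]}$.
\end{thm}

The generator of \cite{C4} is obtained for a particular $R$ (Remark \ref{compare}).

\subsection{Examples for $\SL_2(\mathbb{Q}_p)$}
Let $p$ be odd and let $\tau'$ have depth zero. Then $M=G$, $J=\GL_2(\mathbb Z_p)$, $\Delta=\mathbb Z_p^\times$ and $\det(E_M^\times)=F^{\times2}$.

If $L$ is the diagonal torus, then $\Gamma=\Delta$ and $H=F^\times$. We may take $R=\{1,p\}$, so the generator is induced from the two vertices of a chamber.

If $L=G$, then $H=H_0=F^{\times2}\Gamma$. Suppose that $\sigma'$ has a conjugate under $\GL_2(\mathbb F_p)$ which is different from $\sigma'$ and lies in the same $\ell$-block. Then $\Gamma=\Delta$, and the four conjugates of $\tau'$ fall into two blocks, as in \cite{C3,C4}.

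\subsection{Notation and strategy}\label{nota}
Choose $j$ as in $(*)$, and let $Z^1$ be the group of scalars $1+\fp$ in the $j$-th factor of $G$. It is central, and $\det:Z^1\to1+\fp$ is bijective. Hence $G^+=\det^{-1}(1+\fp)$ equals $Z^1\times G'$, and every pro-$p$ subgroup $K\supset Z^1$ equals $Z^1\times K'$.

For a Levi subgroup $L$, let $L^0$ be the subgroup where every block has unit determinant, and put $L'^0=L'\cap L^0$. The unramified characters of $L'$ are those trivial on $L'^0$; they extend to unramified characters of $L$. The normal subgroups $Z(G)G'\subset G$ and $Z(L)L'^0\subset L$ are open of finite index. So ordinary Clifford theory gives the following, for $G$ and for its Levi subgroups.
\begin{itemize}
\item[(C1)] An irreducible representation $\pi$ of $G$ restricts to $G'$ as a finite direct sum of conjugate irreducible representations, its \textbf{constituents}. We call $\pi$ a \textbf{lift} of each of them. Every irreducible representation of $G'$ has a lift, and two lifts differ by a character of $G/G'$.
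\item[(C2)] Restriction commutes with $i$. So if $\pi\le i\tau$, then each constituent of $\pi$ is a subquotient of $i\tau'$ for some constituent $\tau'$ of $\tau$. Conversely, if $\pi'\le i\tau'$ and $\pi$ lifts $\pi'$, then $\pi\le i\tau$ for some lift $\tau$ of $\tau'$. In particular $\pi'$ is supercuspidal if and only if its lifts are.
\end{itemize}
We use the geometric lemma \cite[II.2]{V1}. We also use second adjunction \cite[Corollary 1.3]{DHKM}: $i$ is left adjoint to the Jacquet functor $\bar r$ for the opposite parabolic subgroup. As in \cite{V2,C3,C4}, the category is split by means of the following standard criterion.

\begin{lem}\label{crit}
Let the irreducible representations of $G'$ be partitioned into sets $I_\nu$. Suppose that for each $\nu$ there is a projective $\cP_\nu$ whose irreducible subquotients lie in $I_\nu$ and which surjects onto every member of $I_\nu$. Then $\Rep(G')$ is the product of the subcategories defined by the $I_\nu$, and $\cP_\nu$ generates the $\nu$-th one.
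\end{lem}
\begin{proof}
For a representation $W$, let $W_\nu$ be the sum of the images of all maps $\cP_\nu\to W$. Its irreducible subquotients lie in $I_\nu$, so the sum of the $W_\nu$ is direct. If $W/\bigoplus W_\nu$ had an irreducible subquotient, projectivity would give a map $\cP_\nu\to W$ with image not in $W_\nu$.
\end{proof}

The proof rests on three observations.
\begin{enumerate}
\item The set $[\tau',\sim]$ is an orbit of a subgroup of the abelian group $F^\times$, so its conjugates are equal or disjoint. The surjections required by Lemma \ref{crit} then come for free by restriction from $G$.
\item Conjugate supercuspidal classes are separated by degenerate Whittaker models. These are given by exact functors, so they also control subquotients of representations of infinite length.
\item The representation $\kappa'\otimes V$ is a natural direct summand of $\Phi(V)|_{J'}$. So $\Phi$ carries non-split extensions to non-split extensions.
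\end{enumerate}

The notion of $\ell$-parablock, the use of $L_{\max}$ and the shape of the generator are due to Cui \cite{C4}. Degenerate Whittaker models go back to Zelevinsky \cite{Z}, and their computation on Bruhat cells to Rodier \cite{Ro}. Separating constituents by Whittaker models is classical \cite{GK,Ta}. It was done modulo $\ell$ in \cite{C1,C2}, and Corollary \ref{support} reproves the uniqueness theorem of \cite{C2} under $(*)$. Lemma \ref{universal} adapts Bernstein's argument with the universal unramified twist \cite{BD}.

Section \ref{sec2} treats the finite groups, and Section \ref{sec3} states the known results on $G$ that we need. Section \ref{sec4} passes to $G'$, and Section \ref{sec5} proves the theorem.

\section{Finite reductive groups}\label{sec2}
Let $\bM$ be a product of general linear groups over finite fields of characteristic $p$, and let $\bM'$ be the kernel of a homomorphism $\delta:\bM\to k_F^\times$, where $k_F$ is the residue field of $F$. For a Levi subgroup $\bL$ put $\bL'=\bL\cap\bM'$. Since $\bM'$ contains all unipotent elements, $\bM=\bL\bM'$. Statements (C1) and (C2) hold for these groups, and $i$ does not depend on the parabolic subgroup \cite{HL}.

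\begin{fact}[{\cite[\S1]{SS}}]\label{finGL}
The supercuspidal support of an irreducible representation of $\bM$ is a single conjugacy class, and it is constant on each $\ell$-block.
\end{fact}

\begin{defn}[\cite{C4}]\label{defpara}
Link two irreducible representations of $\bM'$ if they lie in the same $\ell$-block, or if both are subquotients of $i\sigma_1'$ for one supercuspidal pair $(\bL_1',\sigma_1')$. An \textbf{$\ell$-parablock} $\cB$ is the product of the $\ell$-blocks that make up one class of the equivalence relation so generated. We denote by $\SC(\cB)$ the set of supercuspidal pairs $(\bL_1',\sigma_1')$ with $i\sigma_1'\in\cB$.
\end{defn}

\begin{lem}\label{para}
Let $(\bL',\sigma')\in\SC(\cB)$. Then $\SC(\cB)$ consists of the $\bM'$-conjugates of the pairs $(\bL',{}^g\sigma')$ with $g\in\bL$ and ${}^g\cB=\cB$.
\end{lem}
\begin{proof}
Let $\sigma$ lift $\sigma'$. Let $\mathcal C$ be the set of constituents of the irreducible representations $\rho$ of $\bM$ with supercuspidal support $(\bL,\sigma)$. Take such a $\rho$ and a constituent $\rho'$.

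The projective cover of $\rho'$ is a summand of the restriction of that of $\rho$. By Fact \ref{finGL} its composition factors lie in $\mathcal C$. As the Cartan matrix is symmetric, $\mathcal C$ is a union of $\ell$-blocks.

Suppose that $\rho'\le i\sigma_1'$ with $(\bL_1',\sigma_1')$ supercuspidal. By (C2), $\rho\le i\sigma_1$ for a supercuspidal lift $\sigma_1$, so $(\bL_1,\sigma_1)$ is conjugate to $(\bL,\sigma)$. Hence all irreducible subquotients of $i\sigma_1'$ lie in $\mathcal C$, and $(\bL_1',\sigma_1')$ is $\bM'$-conjugate to $(\bL',{}^g\sigma')$ for some $g\in\bL$.

Thus the irreducible objects of $\cB$ lie in $\mathcal C$, and every pair in $\SC(\cB)$ has this form. Finally, $i({}^g\sigma')$ lies in the $\ell$-parablock ${}^g\cB$, so it lies in $\cB$ exactly when ${}^g\cB=\cB$.
\end{proof}

\section{The group $L_{\max}$ and cover theory}\label{sec3}
This section recalls known results on general linear groups. They extend to $G$ factor by factor.

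\subsection{Supercuspidal types}
Let $(L,\tau)$ be a supercuspidal pair of $G$, with $L$ standard. Each block of $\tau$ has an endo-class. After conjugation we may assume that, inside each factor of $G$, the blocks with the same endo-class are adjacent and their types are built from the same field generator. Merging these blocks gives the \textbf{homogeneous Levi subgroup} $M=L_{\max}$. Let $\beta\in\mathrm{Lie}(L)$ be the resulting element, and let $E_M^\times\subset E_L^\times$ be the centres of its centralisers in $M$ and in $L$.

The theory of simple types (\cite{BK1,BK2}, \cite[\S2]{MS1}, \cite[\S5]{SS}) provides compact open subgroups $J_L\subset L$ and $J=J_{\max}\subset M$. Their pro-$p$ radicals $J_L^1$ and $J^1$ contain $Z^1$. They carry wild extensions ($\beta$-extensions) $\kappa_L$ and $\kappa$, whose restrictions $\eta_L$ to $J_L^1$ and $\eta$ to $J^1$ are irreducible.

The quotient $\bM=J/J^1$ is a product of finite general linear groups, and $\bL=J_L/J_L^1$ is identified with a Levi subgroup of it, through $J\cap J_L$. The group $E_L^\times$ normalises $(J_L,\kappa_L)$ and acts trivially on $\bL$. Likewise $E_M^\times$ normalises $(J,\kappa)$ and acts trivially on $\bM$. We fix $\kappa$ and take for $\kappa_L$ the wild extension compatible with it in the sense of Fact \ref{cover}(1).

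\begin{fact}[{\cite[III.5]{V1}, \cite[\S\S3, 5]{MS1}}]\label{types}
Let $\sigma$ be a supercuspidal representation of $\bL$. Then $\lambda=\kappa_L\otimes\sigma$ extends to a representation $\Lambda$ of $\bJ=E_L^\times J_L$, and $\bJ\cap L^0=J_L$. The representation $\ind_{\bJ}^L\Lambda$ is irreducible and supercuspidal, and its $\eta_L$-isotypic subspace is $\lambda$. The given $\tau$ has this form.
\end{fact}

Until the end of Section \ref{sec4}, $\sigma$ denotes any supercuspidal representation of $\bL$, and $\lambda$, $\Lambda$ and $\tau=\ind_{\bJ}^L\Lambda$ are as in Fact \ref{types}.

\subsection{Covers}
Let $\bP$ be the standard parabolic subgroup of $\bM$ with Levi subgroup $\bL$, and let $J_{\bP}$ be its preimage in $J$. Let $\bar N$ be the unipotent radical of the parabolic subgroup of $M$ opposite to the standard one with Levi subgroup $L$.

\begin{fact}[{\cite[\S2, in particular (2.18)]{MS1}, \cite[\S5]{SS}}]\label{cover}
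There are compact open subgroups $J_P\subset K$ of $M$, with $J_L\subset J_P$ and $J_{\bP}\subset K$, a surjection $K\to\bL$ with pro-$p$ kernel extending the projections of $J_L$ and $J_{\bP}$, and an extension $\kappa_P$ of $\kappa_L$ to $J_P$, such that:
\begin{enumerate}
\item $\ind_{J_P}^K\kappa_P\cong\ind_{J_{\bP}}^K\kappa$;
\item $(J_P,\kappa_P\otimes\sigma)$ is a cover of $(J_L,\lambda)$. In particular, for every smooth representation $W$ of $M$, the projection $W\to W_{\bar N}$ induces a bijection
$$\Hom_{J_P}(\kappa_P\otimes\sigma,W)\longrightarrow\Hom_{J_L}(\kappa_L\otimes\sigma,W_{\bar N}).$$
\end{enumerate}
\end{fact}
In the usual notation, $K=U(\mathfrak B)U^1(\mathfrak A)$ and $J_{\bP}=U(\mathfrak B)J^1$.

\subsection{The blocks of $G$}
\begin{fact}[\cite{V2,MS2,SS}]\label{GL}
The supercuspidal support of an irreducible representation of $G$ is a single conjugacy class. Moreover:
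\begin{enumerate}
\item every irreducible subquotient of $i_L^G\ind_{J_L}^L\lambda$ has supercuspidal support in $[L,\tau]$;
\item every irreducible $\pi$ with supercuspidal support in $[L,\tau]$ is a quotient of $i_M^G\ind_J^M(\kappa\otimes\rho)$ for some $\rho\le i_{\bL}^{\bM}\sigma$.
\end{enumerate}
\end{fact}
Part (1) is in \cite[\S8]{SS}. Part (2) combines the following statements. We have $\pi\le i_M^G\pi_M$, where $\pi_M\le i_L^M(\tau\chi)$ and $\chi$ is unramified. Since different endo-classes give different inertial classes, $i_M^G\pi_M$ is irreducible \cite[Proposition 5.9]{MS2}. The representation $\Hom_{J^1}(\kappa,\pi_M)$ of $\bM$ is non-zero \cite[\S\S9--10]{SS}, and it is a subquotient of $i\sigma$ \cite[Theorem 6.2]{SS}. Any irreducible subrepresentation $\rho$ of it will do.

\section{Restriction to $G'$}\label{sec4}
\subsection{Whittaker sets}
Fix a non-trivial smooth character $\psi:F\to k^\times$. For a standard Levi subgroup $L$, possibly $G$ itself, let $U_L$ be its upper unitriangular subgroup. For a set $I$ of simple roots of $L$ and a diagonal matrix $t$, define a character of $U_L$ by
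$$\psi_{I,t}(u)=\psi\Big(\sum_{\alpha\in I}(t^{-1}ut)_\alpha\Big).$$
For a smooth representation $V$ of $L'$, define by twisted coinvariants
$$\Wh(V)=\{\det t: V_{U_L,\psi_{I,t}}\neq0\text{ for some }I\}\subset F^\times.$$
The condition on $t$ depends only on $\det t$. We have $\Wh({}^aV)=a\Wh(V)$, and $\Wh(V)$ depends only on $V|_{U_L}$. Twisted coinvariants are exact, so $\Wh(V_1)\subset\Wh(V)$ for every subquotient $V_1$ of $V$. If $V$ is \textbf{cuspidal}, meaning that all its proper Jacquet modules vanish, only the full set $I$ can contribute.

\begin{lem}\label{wh}
\begin{enumerate}
\item If $\pi'$ is irreducible, then $\Wh(\pi')\ne\emptyset$.
\item The restriction to $L'$ of an irreducible cuspidal representation of $L$ is multiplicity-free, and distinct constituents have disjoint Whittaker sets.
\item If $X$ is a cuspidal representation of $L'$, of any length, then $\Wh(iX)\subset\Wh(X)$, for every parabolic subgroup with Levi subgroup $L'$.
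\end{enumerate}
\end{lem}
\begin{proof}
An irreducible cuspidal representation of $L$ has one-dimensional coinvariants for every non-degenerate character of $U_L$ \cite[III.1, III.5.10]{V1}.

(1) Some standard Jacquet module of a lift $\pi$ of $\pi'$ has an irreducible cuspidal quotient. So $\pi$ has non-zero coinvariants for some $\psi_{I,1}$. Hence so does one of its constituents, and these are all conjugate to $\pi'$.

(2) Decompose the restriction into irreducible summands. Each $a\in F^\times$ lies in the Whittaker set of exactly one summand, and these sets are non-empty by (1).

(3) Write $U=U_G$, and let $P$ be the parabolic subgroup. The double cosets $P\backslash G/U$ are represented by the permutation matrices $w\in G$ with $w^{-1}U_Lw\subset U$. Choose $\dot w\in G'$ differing from $w$ by a diagonal matrix. Then $(iX)|_U$ has a finite filtration with quotients $\ind_{U\cap\dot w^{-1}P\dot w}^U X^{\dot w}$. So if $(iX)_{U,\psi_{I,t}}\ne0$, there is a $w$ such that $X$ has non-zero coinvariants for the character
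$$u\longmapsto\psi_{I,t}(\dot w^{-1}u\dot w)$$
of $U_L$. As $X$ is cuspidal, this character is non-degenerate. Hence $w^{-1}$ sends the simple roots of $L$ into $I$, so it moves the blocks of $L$ as wholes. If $\det w\neq1$, some block therefore has odd size. In either case we may take $\dot w=zw$ with $z\in Z(L)$ and $\det z=\det w$. The character above is then the non-degenerate character attached to $wtw^{-1}$, so $\det t\in\Wh(X)$.
\end{proof}

\begin{cor}\label{support}
The supercuspidal support of an irreducible representation $\pi'$ of $G'$ is a single $G'$-conjugacy class. The stabiliser of a supercuspidal class $[L',\tau']$ in $F^\times$ is $S(\tau')=\{a:{}^a\tau'\cong\tau'\}$.
\end{cor}
\begin{proof}
Take two pairs in the support. By (C2), Fact \ref{GL} and $G=G'L$, we can conjugate them in $G'$ so that they become constituents of one supercuspidal representation of a standard Levi subgroup $L$. Both Whittaker sets contain $\Wh(\pi')\neq\emptyset$, so the two constituents are equal.

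If $a$ fixes $[L',\tau']$, then $(L',\tau')$ is $G'$-conjugate to $(L',{}^a\tau'\otimes\chi)$ with $\chi$ unramified. Any $\pi'\le i\tau'$ then has $\Wh(\pi')\subset\Wh(\tau')\cap\Wh({}^a\tau')$. So ${}^a\tau'\cong\tau'$.
\end{proof}

\subsection{The universal unramified twist}
Let $A=k[L'/L'^0]$, a ring of Laurent polynomials. For an irreducible cuspidal representation $\tau'$ of $L'$ put $\tau'_{\un}=\ind_{L'^0}^{L'}\tau'=\tau'\otimes_kA$. This representation is cuspidal, and $\Wh(\tau'_\un)=\Wh(\tau')$.

\begin{lem}\label{universal}
Every idempotent $e$ in the centre of $\Rep(G')$ acts on $i\tau'_\un$ as $0$ or $1$.
\end{lem}
\begin{proof}
Let $r$ be the left adjoint of $i$. By the geometric lemma, the kernel of $r\,i\tau'_\un\to\tau'_\un$ is filtered by the $A[L']$-modules ${}^w\tau'_\un$, with $1\ne w\in N_G(L)/L$.

Choose $z\in Z(L')$ acting on the blocks of $L$ by pairwise distinct powers of a uniformiser. It acts on $\tau'_\un$ as the element $c[z]$ of $A$, and on ${}^w\tau'_\un$ as $c_w[w^{-1}zw]$, where $c,c_w\in k^\times$. These elements differ when $w\neq1$. Since $\tau'_\un$ is torsion-free over the domain $A$, there is no non-zero $A[L']$-map ${}^w\tau'_\un\to\tau'_\un$. By Frobenius reciprocity,
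$$\End_{A[G']}(i\tau'_\un)=\End_{A[L']}(\tau'_\un)=A.$$
The action of $e$ is $A$-linear, and the only idempotents of $A$ are $0$ and $1$.
\end{proof}

\subsection{Supercuspidal types of $L'$}
The determinant modulo $1+\fp$ defines $\delta:\bM\to k_F^\times$. Since $J^1=Z^1\times J^{1\prime}$, we have $J'/J^{1\prime}=\ker\delta=\bM'$, and $\kappa'$ is irreducible on $J^{1\prime}$. So $V\mapsto\kappa'\otimes V$ is fully faithful on $\Rep(\bM')$. The same holds for $J_L$, $\bL'$ and $\kappa_L'$.

The groups $J$, $J_L$, $J\cap J_L$, $J_{\bP}$, $J_P$ and $K$ all have the same image $\Delta$ under $\det$. Indeed, each contains $Z^1$, and each has image $\delta(\bL)=\delta(\bM)$ in $k_F^\times$. An element $a\in\Delta$ acts on representations of $\bL'$ and $\bM'$ through any element of $J\cap J_L$ of determinant $a$.

Let $\sigma'$ be a constituent of $\sigma$, and put
$$\lambda'=\kappa_L'\otimes\sigma',\qquad\Pi(\sigma')=i_{L'}^{G'}\ind_{J_L'}^{L'}\lambda'.$$

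\begin{prop}\label{Lprime}
Exactly one constituent $\tau'$ of $\tau$ contains $\lambda'$. Moreover:
\begin{enumerate}
\item $S(\tau')=\det(E_L^\times)\cdot\{a\in\Delta:{}^a\sigma'\cong\sigma'\}$;
\item $\ind_{J_L'}^{L'}\lambda'$ is a direct summand of $\tau'_\un$;
\item every irreducible subquotient of $\Pi(\sigma')$ has supercuspidal support in $[L',\tau']$.
\end{enumerate}
\end{prop}
\begin{proof}
The group $Z^1$ acts on $\tau$ by a character $\omega$. So the $\eta_L$-isotypic subspace of $\tau$ is the same for $J_L^{1\prime}$ as for $J_L^1$, namely $\lambda$. As $\bL/\bL'$ is cyclic, $\sigma|_{\bL'}$ is multiplicity-free. Hence
\begin{equation}\label{multone}
\dim\Hom_{J_L'}(\lambda',\tau)=1,
\end{equation}
which gives the first assertion.

(1) The stabiliser $\bJ_1$ of $\lambda'$ in $\bJ$ is generated by $E_L^\times$ and the stabiliser of $\sigma'$ in $J_L$. By Clifford theory $\Lambda$, and hence $\tau$, is compactly induced from the $\bJ_1$-stable subspace $\lambda'$. The translates of this subspace under $L'\bJ_1$ span $\tau'$, so
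$$\tau=\bigoplus_{x\in L/L'\bJ_1}x\tau'.$$
The summands are pairwise non-isomorphic by Lemma \ref{wh}(2). Thus $S(\tau')=\det\bJ_1$.

(2) Put $Y=\ind_{J_L'}^{L'^0}\lambda'$. Since $\bJ\cap L'^0=J_L'$, Mackey's formula embeds $Y$ in $\tau|_{L'^0}$, which is semisimple. By \eqref{multone} we have $\End(Y)=k$, so $Y$ is irreducible. It is generated by $\lambda'$, so it is a direct summand of $\tau'|_{L'^0}$. Now induce to $L'$.

(3) Let $\pi'\le\Pi(\sigma')$, and put $V=i_L^G\ind_{J_L}^L\lambda$. By Mackey's formula $\Pi(\sigma')$ is a summand of $V|_{G'}$. So $\omega\boxtimes\pi'$ is a subquotient of the restriction of $V$ to $G^+=Z^1\times G'$. The finitely generated representation $\ind_{G^+}^G(\omega\boxtimes\pi')$ has an irreducible quotient $\pi$. This is a lift of $\pi'$, and a subquotient of
$$\ind_{G^+}^GV\cong i_L^G\,\ind_{J_L}^L\big(\lambda\otimes k[G/G^+]\big).$$
The group $J_L$ acts on $k[G/G^+]$ through the finite abelian group $\Delta/(1+\fp)$. So the right-hand side has a finite filtration whose quotients are direct sums of twists $V\otimes\chi\circ\det$. Hence a twist of $\pi$ is a subquotient of $V$.

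By Fact \ref{GL}(1) and (C2), $\pi'$ has supercuspidal support in $[L',\tau'']$ for some constituent $\tau''$ of $\tau$. By (2) and Lemma \ref{wh},
$$\emptyset\ne\Wh(\pi')\subset\Wh(\tau'')\cap\Wh(\tau').$$
Therefore $\tau''=\tau'$.
\end{proof}

We call $\fs(\sigma')=[L',\tau']$ the supercuspidal class of the type $\kappa_L'\otimes\sigma'$. By (3), it is determined by $\Pi(\sigma')$.

\subsection{The functor $\Phi$}
The functor $\Phi(V)=i_{M'}^{G'}\ind_{J'}^{M'}(\kappa'\otimes V)$ is exact. Its right adjoint $W\mapsto\Hom_{J^{1\prime}}(\kappa',\bar rW)$ is exact and commutes with direct sums. So $\Phi$ sends finite-dimensional projective objects to finitely generated projective objects. Conjugating by $J$ and by $E_M^\times$ gives
\begin{equation}\label{equiv}
{}^a\Phi(V)\cong\Phi({}^aV)\quad(a\in\Delta),\qquad\quad{}^a\Phi(V)\cong\Phi(V)\quad(a\in\det E_M^\times).
\end{equation}

\begin{prop}\label{induction}
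We have $\Phi(i_{\bL'}^{\bM'}\sigma')\cong\Pi(\sigma')$.
\end{prop}
\begin{proof}
Since $K=K'J_P=K'J_{\bP}$, restricting Fact \ref{cover}(1) to $K'$ gives $\ind_{J_P'}^{K'}\kappa_P'\cong\ind_{J_{\bP}'}^{K'}\kappa'$. Tensor with $\sigma'$ and induce to $M'$. This yields
\begin{equation}\label{compact}
\ind_{J_P'}^{M'}(\kappa_P'\otimes\sigma')\cong\ind_{J'}^{M'}(\kappa'\otimes i\sigma').
\end{equation}

Let $W$ be a smooth representation of $M'$, and extend it to $M^+=Z^1\times M'$ by $\omega$. The subgroup $M^+J_L$ contains $J_P$ and $\bar N$. As a representation of this subgroup, $W_1=\ind_{M^+}^{M^+J_L}W$ is a direct summand of $\ind_{M^+}^MW$. So the map of Fact \ref{cover}(2) is bijective for $W_1$. As $M^+$ has finite index in $M^+J_L$, Frobenius reciprocity identifies this map with
$$\Hom_{J_P'}(\kappa_P'\otimes\sigma,W)\longrightarrow\Hom_{J_L'}(\kappa_L'\otimes\sigma,W_{\bar N}).$$
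This is the direct sum of the corresponding maps for the constituents of $\sigma$, so the one for $\sigma'$ is bijective. It is natural in $W$. Second adjunction and Yoneda's lemma now give
$$\ind_{J_P'}^{M'}(\kappa_P'\otimes\sigma')\cong i_{L'}^{M'}\ind_{J_L'}^{L'}\lambda'.$$
Combine this with \eqref{compact} and apply $i_{M'}^{G'}$.
\end{proof}

\begin{lem}\label{split}
If $V\ne0$, then $\Phi(V)\ne0$. If $\Phi$ carries a short exact sequence to a split one, then the sequence itself splits.
\end{lem}
\begin{proof}
Let $Q$ be the standard parabolic subgroup of $G$ with Levi subgroup $M$. Let $C$ be a compact open subgroup of the opposite unipotent radical that is normalised by $J$. For $v\in\kappa'\otimes V$, let $[v]\in\ind_{J'}^{M'}(\kappa'\otimes V)$ be the function supported on $J'$ with value $v$ at $1$. Let $\iota_V(v)\in\Phi(V)$ be the function supported on $Q'C$ with constant value $[v]$ on $C$. For $f\in\Phi(V)$ put $p_V(f)=f(1)(1)$.

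The maps $\iota_V$ and $p_V$ are $J'$-equivariant and natural in $V$, and $p_V\iota_V=\mathrm{id}$. This proves the first claim. If $V\to V_2$ is a surjection and $s$ is a section of $\Phi(V)\to\Phi(V_2)$, then $p_V\,s\,\iota_{V_2}$ is a section of $\kappa'\otimes V\to\kappa'\otimes V_2$. By full faithfulness of $\kappa'\otimes-$, it comes from a section of $V\to V_2$.
\end{proof}

\section{Decomposition}\label{sec5}
Let $(L',\tau')$ be a supercuspidal pair of $G'$ and let $\tau$ lift $\tau'$. Up to $G'$-conjugacy we may assume that $(L,\tau)$ is as in Section \ref{sec3}. The constituents of $\tau$ are $L$-conjugate. So, after conjugating the data of that section by an element of $L$, the representation $\tau'$ contains $\kappa_L'\otimes\sigma'$ for a constituent $\sigma'$ of $\sigma$. Define $\cB$, $[\tau',\sim]$, $\Gamma$, $H$ and $H_0$ as in the introduction.

\subsection{Conjugates of $[\tau',\sim]$}
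\begin{lem}\label{orbit}
The set $[\tau',\sim]$ is the $H$-orbit of $[L',\tau']$, and $H=S(\tau')\Gamma$. The sets ${}^a[\tau',\sim]$, for $a\in F^\times/H$, are pairwise disjoint, and their union is the $G$-orbit $[L',\tau']_G$ of $[L',\tau']$.
\end{lem}
\begin{proof}
Let $(\bL',\sigma_1')\in\SC(\cB)$. By Lemma \ref{para}, $i\sigma_1'\cong{}^a(i\sigma')$ for some $a\in\Gamma$, and every $a\in\Gamma$ occurs. By Proposition \ref{induction} and \eqref{equiv}, we get $\Pi(\sigma_1')\cong{}^a\Pi(\sigma')$. Hence $\fs(\sigma_1')={}^a[L',\tau']$, and $[\tau',\sim]$ is the $\Gamma$-orbit of $[L',\tau']$.

The stabiliser of $[L',\tau']$ is $S(\tau')$, by Corollary \ref{support}. An element of $\Delta$ fixing $\sigma'$ fixes $\cB$, so Proposition \ref{Lprime}(1) gives $S(\tau')\Gamma=H$. The rest follows because $F^\times$ is abelian.
\end{proof}

\begin{lem}\label{cover2}
\begin{enumerate}
\item If $V\in\cB$ is finite-dimensional, then $\Phi(V)\in\Rep(G')_{[\tau',\sim]}$.
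\item Every irreducible $\pi'$ with supercuspidal support in $[\tau',\sim]$ is a quotient of ${}^a\Phi(\rho')$ for some $a\in H$ and some $\rho'\le i\sigma'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By exactness we may assume that $V$ is irreducible. Then $V\le{}^a(i\sigma')$ for some $a\in\Gamma$, so $\Phi(V)$ is a subquotient of ${}^a\Pi(\sigma')$. Apply Proposition \ref{Lprime}(3).

(2) By (C1) and (C2), $\pi'$ has a lift $\pi$ with supercuspidal support in $[L,\tau]$. By Fact \ref{GL}(2), $\pi$ is a quotient of $i_M^G\ind_J^M(\kappa\otimes\rho)$ for some $\rho\le i\sigma$. By Mackey's formula, the restriction of this representation to $G'$ is a direct sum of representations ${}^a\Phi(\rho')$, with $a\in F^\times$ and $\rho'$ a constituent of $\rho$. One of them surjects onto $\pi'$. Some conjugate of $\rho'$ under $\Delta$ is a subquotient of $i\sigma'$, so by \eqref{equiv} we may assume that $\rho'\le i\sigma'$. By (1), the support of $\pi'$ lies in ${}^a[\tau',\sim]$. Lemma \ref{orbit} then forces $a\in H$.
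\end{proof}

\subsection{The blocks of $\Rep(G')$}
\begin{thm}\label{main}
Assume $(*)$.
\begin{enumerate}
\item The category $\Rep(G')$ is the product of the categories $\Rep(G')_{[L',\tau']_G}$ over the $G$-orbits of supercuspidal classes, and
$$\Rep(G')_{[L',\tau']_G}=\prod_{a\in F^\times/H}\Rep(G')_{{}^a[\tau',\sim]}.$$
\item Let $R\subset H$ be a finite set meeting every coset of $H_0$ in $H$. Then
$$\cP=\bigoplus_{a\in R}{}^a\Phi(\cP(\cB))$$
is a finitely generated projective generator of $\Rep(G')_{[\tau',\sim]}$. In particular $\Hom(\cP,-)$ is an equivalence from this category to that of right $\End(\cP)$-modules.
\item The factors in (1) are indecomposable. Thus $\Rep(G')_{[\tau',\sim]}$ is the block containing $\Rep(G')_{[L',\tau']}$.
\end{enumerate}
\end{thm}
\begin{proof}
The representation $\cP$ is finitely generated and projective. It lies in $\Rep(G')_{[\tau',\sim]}$ by Lemma \ref{cover2}(1). Let $\pi'$ be an irreducible object of this category. By Lemma \ref{cover2}(2), it is a quotient of ${}^h\Phi(\rho')$ with $h\in H$ and $\rho'\in\cB$ irreducible. Write $h=ad\gamma$, with $a\in R$, $d\in\det E_M^\times$ and $\gamma\in\Gamma$. By \eqref{equiv}, ${}^h\Phi(\rho')\cong{}^a\Phi({}^\gamma\rho')$. As ${}^\gamma\rho'$ is a quotient of $\cP(\cB)$, the representation $\pi'$ is a quotient of $\cP$.

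Choose one class in each $G$-orbit. By Corollary \ref{support} and Lemma \ref{orbit}, the resulting sets ${}^a[\tau',\sim]$ partition the irreducible representations of $G'$. Lemma \ref{crit}, applied to the projective objects ${}^a\cP$, proves (1) and (2).

For (3), let $e$ be the central idempotent of $\Rep(G')$ that projects onto a direct factor of $\Rep(G')_{[\tau',\sim]}$. For $a\in H$, Lemma \ref{universal} shows that $e$ acts on $i({}^a\tau')_\un$ by a scalar $\varepsilon(a)\in\{0,1\}$. This scalar depends only on the coset $aS(\tau')$. By Propositions \ref{Lprime}(2) and \ref{induction}, $e$ acts by $\varepsilon(a)$ on ${}^a\Phi(i\sigma')$.

Let $\rho'\in\cB$ be irreducible. By Lemma \ref{para}, $\rho'\le{}^a(i\sigma')$ for some $a\in\Gamma$. So $e$ acts on the non-zero representation $\Phi(\rho')$ by a scalar $\varepsilon(\rho')$, which equals $\varepsilon(a)$ for every such $a$. We claim that $\varepsilon(\rho')$ is independent of $\rho'$. We check the two kinds of links in Definition \ref{defpara}.
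\begin{itemize}
\item Suppose that $\rho_1',\rho_2'\le i\sigma_1'$ for a pair in $\SC(\cB)$. Then $i\sigma_1'\cong{}^a(i\sigma')$ for some $a\in\Gamma$, so $\varepsilon(\rho_1')=\varepsilon(a)=\varepsilon(\rho_2')$.
\item The irreducible objects of an $\ell$-block are connected by non-split extensions. So let $0\to\rho_1'\to V\to\rho_2'\to0$ be non-split. If $\varepsilon(\rho_1')\neq\varepsilon(\rho_2')$, then $\Phi(V)=e\Phi(V)\oplus(1-e)\Phi(V)$ splits the image of this sequence under $\Phi$. This contradicts Lemma \ref{split}.
\end{itemize}
The claim follows. Hence $\varepsilon$ is constant on $\Gamma$, and so on $H=S(\tau')\Gamma$. By Lemma \ref{cover2}(2), $e$ acts by this constant on every irreducible object of $\Rep(G')_{[\tau',\sim]}$, hence on every object. So this category is indecomposable, and so are its conjugates.
\end{proof}

\begin{rem}\label{compare}
We check that Theorem \ref{main} contains the main theorem of \cite[\S5]{C4}. The factors indexed there by $D\times Q$ are the distinct conjugates of $\Rep(G')_{[\tau',\sim]}$, as in (1). The generator there is
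$$\bigoplus_{b\in B}\bigoplus_{t\in T}\ i_{M'}^{G'}\,\ind_{{}^bJ'}^{M'}\big({}^b\kappa'\otimes\cP({}^t\cB)\big).$$
(The formula in the introduction of \cite{C4} is the same if its $\cB$ is read as the product of the ${}^t\cB$.) The index sets are as follows.
\begin{itemize}
\item The elements $t\in J\cap J_L$ have determinants representing $\det(E_L^\times)\cap\Delta$ modulo the stabiliser of $\sigma'$.
\item The elements $b$ have determinants representing $\det\mathrm{Stab}_L(\kappa_L')/\det\mathrm{Stab}_L(\kappa')$.
\end{itemize}
An element of $M$ that normalises $(J',\kappa')$ also normalises $J^1=Z^1\times J^{1\prime}$ and $\eta$. So it lies in $E_M^\times J$, by the intertwining formula for $\eta$ \cite[\S2]{MS1}. The same holds in $L$. The last quotient is therefore $\det(E_L^\times)\Delta/\det(E_M^\times)\Delta$, and we take $b\in E_L^\times$, so that $b$ acts trivially on $\bL'$.

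The summand indexed by $(b,t)$ is then ${}^{bt}\Phi(\cP(\cB))$. The determinants $\det(bt)$ lie in $\det(E_L^\times)$ and meet every coset of $H_0$ in $H$. So Theorem \ref{main}(2) applies to this sum.
\end{rem}

\end{document}
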